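\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\boldsymbol R}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\p}{\boldsymbol p}
\newcommand{\q}{\boldsymbol q}
\newcommand{\e}{\boldsymbol e}
\newcommand{\f}{\boldsymbol f}
\newcommand{\g}{\boldsymbol g}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\zero}{\boldsymbol 0}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{On the choice of a supporting hyperplane\\ to a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Figalli, Kim and McCann proved that a point near the boundary of a well-centered convex body is close to some supporting hyperplane, relative to the length of the central chord orthogonal to that hyperplane. We give a short proof in which the hyperplane is written down explicitly. The argument improves their constant and raises their exponent from $1/2^{n-1}$ to $1/n$, which is best possible.
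\end{abstract}

\section{Introduction}

This note gives a direct proof of an estimate of Figalli, Kim and McCann \cite[Theorem 1.1]{FKMconvex} on the supporting hyperplanes of a convex set. Their motivation came from optimal transportation. The estimate underlies the Alexandrov type inequalities by which they extended Caffarelli's H\"older continuity theorem \cite{C} to the costs of Trudinger and Wang \cite{TW}; see \cite{FKM}, and also \cite{GK} for a different approach to such inequalities. Neither the statement nor the proof below requires any knowledge of that theory.

By a \emph{convex body} we mean a compact convex subset of $\R^n$ having interior points. Following \cite{FKMconvex}, a convex body $S$ is called \emph{well-centered} if
\begin{equation}\label{E:centered}
E\subset S\subset nE
\end{equation}
for an ellipsoid $E$ with center $\zero$. According to John's Lemma \cite{John}, every convex body has a well-centered translate. Given a hyperplane $P$, we write $P^\perp$ for the line through $\zero$ perpendicular to $P$. Distances, diameters and angles are Euclidean throughout.

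Consider a point $\y\in(1-s)\partial S$, so that $s$ records how deep $\y$ lies inside $S$. The problem is to find a supporting hyperplane $P$ whose distance from $\y$ is only a small fraction of the length of the chord $P^\perp\cap S$. This fraction should tend to zero with $s$, however thin $S$ may be.

\begin{theorem}\label{T:main}
Let $S\subset\R^n$ be a convex body satisfying \eqref{E:centered}, let $0\le s<1$, and let $\y\in(1-s)\partial S$. Then $S$ has a supporting hyperplane $P$ with
\begin{equation}\label{E:main}
\dist(\y,P)\le n\bigl(n-\tfrac12\bigr)\,s^{1/n}\,\diam(P^\perp\cap S).
\end{equation}
\end{theorem}

\begin{remark}
The theorem of \cite{FKMconvex} asserts, under the same hypotheses and for $s\le s_0<1$, that some supporting hyperplane satisfies
\begin{gather*}
\dist(\y,P)\le c(n,s_0)\,s^{1/2^{n-1}}\diam(P^\perp\cap S),\\
c(n,s_0)=n^{3/2}\bigl(n-\tfrac12\bigr)
\biggl(\frac{1+s_0^{1/2^n}}{1-s_0^{1/2^n}}\biggr)^{n-1}.
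\end{gather*}
This follows from \eqref{E:main} in every dimension $n\ge1$, since $n(n-\frac12)\le c(n,s_0)$ and $n\le 2^{n-1}$. The best exponent was left undetermined in \cite[Remark 1.2]{FKMconvex}. We show in Section~\ref{S:sharp} that it is $1/n$.
\end{remark}

The obvious candidate for $P$ supports $S$ at the boundary point $\y/(1-s)$. It can fail, because even a small component of its normal along a short axis of $E$ may force the chord $P^\perp\cap S$ to be short. The remedy is to delete such components. This idea comes from \cite{FKMconvex}, where the components are removed one at a time in a recursion. Each step there produces a new hyperplane, an auxiliary point and an enlarged box, for which three inductive conditions are verified by plane geometry.

Our observation is that the recursion can be dispensed with. Once the axes of $E$ are listed by increasing length, it is enough to delete an initial block of coordinates from the normal. The place to cut is found by the classical device of selecting the largest term of a polynomial, and a single inequality then estimates the resulting hyperplane. The only fact about convex sets that we use is the existence of a supporting hyperplane at each boundary point.

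\section{Proof of Theorem~\ref{T:main}}

Take orthonormal coordinates along the principal axes of $E$, numbered so that the semi-axes satisfy $a_1\le\dots\le a_n$. By \eqref{E:centered},
\begin{equation}\label{E:box}
|x_i|\le na_i\qquad\text{for all }\x\in S\text{ and }1\le i\le n.
\end{equation}
Write $\y=(1-s)\p$ with $\p\in\partial S$, and let $\vv\ne\zero$ be an outer normal to $S$ at $\p$, so that $\vv\cdot(\x-\p)\le0$ for all $\x\in S$. When $s=0$, the corresponding hyperplane passes through $\y$ and we are done. Assume therefore that $s>0$.

\subsection{Choice of the hyperplane}

Set $t:=s^{1/n}\in(0,1)$ and $w_i:=a_i|v_i|$, and \emph{choose an index $k$ for which $t^kw_k$ is largest}. Then $w_k>0$ and $w_i\le t^{k-i}w_k$ for every $i$. Since $s=t^n$, this gives
\begin{equation}\label{E:weights}
w_i\le tw_k\quad\text{for }i<k,
\qquad\qquad
sw_i\le tw_k\quad\text{for }i\ge k.
\end{equation}
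Let $P$ be the supporting hyperplane of $S$ with outer normal
\[
\uu:=(0,\dots,0,v_k,\dots,v_n)\ne\zero .
\]

\subsection{Verification of \eqref{E:main}}

For every $\x\in S$, using first \eqref{E:box} and then \eqref{E:weights}, we find
\begin{align}
\uu\cdot(\x-\y)
&=\vv\cdot(\x-\p)-\sum_{i<k}v_i(x_i-p_i)+s\sum_{i\ge k}v_ip_i\notag\\
&\le 2n\sum_{i<k}w_i+ns\sum_{i\ge k}w_i\label{E:key}\\
&\le n(n+k-1)\,tw_k.\notag
\end{align}
Take $\x\in P\cap S$, so that the left-hand side equals $|\uu|\dist(\y,P)$. As $k\le n$ and $w_k=a_k|v_k|\le a_k|\uu|$, we obtain
\[
\dist(\y,P)\le n(2n-1)\,t\,a_k.
\]
On the other hand, $\uu$ lies in the span of axes of $E$ whose semi-lengths are at least $a_k$. Hence $\pm a_k\uu/|\uu|\in E\subset S$, and
\[
\diam(P^\perp\cap S)\ge 2a_k.
\]
The last two inequalities yield \eqref{E:main}. \qed

\begin{remark}
The constant in \eqref{E:main} may also be replaced by $3n/2$. Indeed, inserting $w_i\le t^{k-i}w_k$ into \eqref{E:key} and summing the geometric series gives
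\[
\frac{\dist(\y,P)}{\diam(P^\perp\cap S)}\le\frac{nt}{1-t},
\]
which is at most $3nt/2$ when $t\le1/3$. When $t>1/3$, use instead the nearer to $\y$ of the two supporting hyperplanes perpendicular to the first axis. Its distance from $\y$ is at most $na_1$ and its chord has length at least $2a_1$, so the ratio is at most $n/2<3nt/2$.
\end{remark}

\section{Sharpness of the exponent}\label{S:sharp}

This section is not needed for the proof above. It shows that Theorem~\ref{T:main} fails for every exponent larger than $1/n$, whatever dimensional constant is allowed.

\begin{claim}\label{C:sharp}
Let $n\ge1$. For every sufficiently small $s>0$ there are a well-centered simplex $S\subset\R^n$ and a point $\y\in(1-s)\partial S$ such that all supporting hyperplanes $P$ of $S$ satisfy
\[
\dist(\y,P)\ge\frac{s^{1/n}}{8n}\,\diam(P^\perp\cap S).
\]
\end{claim}

\subsection{Construction of the simplex}

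Fix $0<t\le1/2$ and put $b_j:=(2/t)^j$. With $\e_1,\dots,\e_n$ the standard basis, set $\f_j:=b_j\e_j$ for $1\le j\le n$, and $\f_0=\f_{n+1}:=\zero$. Let $T$ be the convex hull of the points
\[
\q_j:=t\f_{j+1}-\f_j,\qquad 0\le j\le n.
\]
These satisfy the telescoping identity
\begin{equation}\label{E:telescope}
\sum_{i=j}^n t^{i-j}\q_i=-\f_j,\qquad 0\le j\le n.
\end{equation}
The vectors $\q_0,\dots,\q_{n-1}$ are linearly independent. Thus \eqref{E:telescope} with $j=0$ shows that $T$ is a nondegenerate simplex, in which $\zero$ has barycentric coordinates $t^i/\sigma$ $(0\le i\le n)$, where $\sigma:=1+t+\dots+t^n$.

Let $\g$ be the centroid of $T$, and define $S:=T-\g$ and $\y:=-\g$. Then $S$ is a linear image of a regular simplex centered at $\zero$. The circumradius of a regular simplex is $n$ times its inradius, so $S$ is well-centered. For $0\le s<1$, the set $(1-s)\partial S$ consists of the points whose least barycentric coordinate in $S$ is $s/(n+1)$. Consequently $\y\in(1-s)\partial S$ for
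\begin{equation}\label{E:depth}
s:=\frac{(n+1)t^n}{\sigma}\le(2t)^n.
\end{equation}
This $s$ lies in $(0,1)$, depends continuously on $t$ and tends to zero with $t$. It therefore takes all sufficiently small positive values.

\subsection{Verification of Claim~\ref{C:sharp}}

Let $P$ support $S$, with outer unit normal $\uu$, so that
\[
\dist(\y,P)=\max_{\x\in T}\uu\cdot\x.
\]
Choose $j$ with $|u_j|$ largest; then $u_j^2\ge1/n$. If $u_j>0$, we have
\[
\uu\cdot\q_{j-1}\ge(tb_j-b_{j-1})|u_j|=\tfrac12tb_j|u_j|.
\]
If $u_j<0$, note that $-\f_j/\tau\in T$ by \eqref{E:telescope}, where $\tau:=1+t+\dots+t^{n-j}\le2$, and that $\uu\cdot(-\f_j/\tau)\ge\frac12b_j|u_j|$. In both cases
\[
\dist(\y,P)\ge\tfrac12tb_j|u_j|.
\]
Finally, $T$ lies in the slab $\{|x_j|\le b_j\}$, so no chord of $S$ parallel to $\uu$ is longer than $2b_j/|u_j|$. Together with \eqref{E:depth}, this gives
\[
\frac{\dist(\y,P)}{\diam(P^\perp\cap S)}
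\ge\frac{tu_j^2}{4}\ge\frac{t}{4n}\ge\frac{s^{1/n}}{8n},
\]
as claimed. \qed

\begin{thebibliography}{9}

\bibitem{C}
L.~A. Caffarelli.
The regularity of mappings with a convex potential.
\emph{J. Amer. Math. Soc.} 5 (1992), 99--104.

\bibitem{FKM}
A.~Figalli, Y.-H. Kim and R.~J. McCann.
H\"older continuity and injectivity of optimal maps.
\emph{Arch. Ration. Mech. Anal.} 209 (2013), 747--795. arXiv:1107.1014.

\bibitem{FKMconvex}
A.~Figalli, Y.-H. Kim and R.~J. McCann.
On supporting hyperplanes to convex bodies.
\emph{Methods Appl. Anal.} 20 (2013), 261--271. arXiv:1107.1016.

\bibitem{GK}
N.~Guillen and J.~Kitagawa.
On the local geometry of maps with $c$-convex potentials.
\emph{Calc. Var. Partial Differential Equations} 52 (2015), 345--387. arXiv:1212.4865.

\bibitem{John}
F.~John.
Extremum problems with inequalities as subsidiary conditions.
In \emph{Studies and Essays Presented to R.~Courant on his 60th Birthday}, 187--204. Interscience, New York, 1948.

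\bibitem{TW}
N.~S. Trudinger and X.-J. Wang.
On the second boundary value problem for Monge-Amp\`ere type equations and optimal transportation.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 8 (2009), 143--174.

\end{thebibliography}

\end{document}
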